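\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{bm}
\def\bq{\begin{equation}}
\def\eq{\end{equation}}
\def\T{{\bm T}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}

\begin{document}

\title{Higgs plus two jet production with a central jet veto at LHC and VLHC:\\
all-order bounds at full color}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how well a central jet veto separates weak-boson fusion from
gluon fusion in $H+2$~jet events. Closed-form bounds on both survival
probabilities are derived from the leading-logarithmic soft-gluon evolution
equation at $N_c=3$. They include non-global logarithms, super-leading
logarithms, any number of Glauber exchanges, and all terms which mix these
effects. With growing gap width $Y$ the signal probability tends to a constant,
while the background probability falls as $1/Y^2$, and this power is exact.
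Applied to published leading-order cross sections at $\sqrt s=200$~TeV, in the
high-energy color approximation, a moderate veto raises the signal to background
ratio from 1.1 to at least 2.6 and keeps at least 84\% of the signal.
\end{abstract}

\maketitle

\section{Introduction}

A Higgs boson accompanied by two jets is produced at a $pp$ collider mainly
through weak-boson fusion (WBF) or gluon fusion (GF). The first process measures
the $HWW$ and $HZZ$ couplings, and the second is a background to that
measurement. Oleari and Zeppenfeld~\cite{OZ} compared the two at the LHC and at
a Very Large Hadron Collider (VLHC), and found that cuts on the tagging jets lose
their power as the energy grows. With their VLHC cuts and $m_H=115$~GeV, the
ratio WBF/GF drops from 3.5 at $\sqrt s=50$~TeV to 1.1 at 200~TeV. They named the
color structure of the events as the main remaining handle and left its study
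open.

This handle is exploited by a veto on jets above a transverse momentum $Q_0$
between the tagging jets~\cite{veto}. Its efficiency depends on logarithms of
$Q/Q_0$, where $Q$ is the hard scale. Besides Sudakov logarithms there are
non-global logarithms, from gluons outside the gap which radiate into
it~\cite{NGL}. There are also Glauber phases, which mix $t$-channel singlet and
octet exchange and generate super-leading logarithms~\cite{FKS,BNS}.

So far these effects have been resummed for $H+2$~jets only in parts. Forshaw and
Sj\"odahl~\cite{FS} kept color and phases exactly, but no emission outside the
gap. Hatta and Ueda~\cite{HU} resummed the non-global logarithms numerically at
$N_c=3$, without the phases. The full-color simulation of Ref.~\cite{CVolver}
omits the phases as well. The most complete study is that of Becher
{\it et al.}~\cite{BHNSSS}. They combine leading-color non-global logarithms with
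a separately resummed super-leading series, which contains up to two Glauber
exchanges and one soft emission into the gap. That series diverges for
$Q_0\to0$, and the mixed terms are modeled by adding or multiplying the two
results. For Drell--Yan production, Dasgupta {\it et al.}~\cite{DFMN} have
allowed any number of in-gap gluons together with two Glauber exchanges, without
non-global logarithms.

In this paper we keep all of these contributions at once. We do not solve the
evolution equation. Instead we bound its solution, from above for GF and from
below for WBF, which is what a guarantee of purity requires, and we find its
exact behavior for large gaps. To our knowledge these are the first all-order
results for $H+2$~jets which include the mixed terms. The results are presented
in Sec.~\ref{sec:main} and derived in the Appendices.

\section{Vetoed ${\bm H+2}$ jet production at LHC and VLHC}
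\label{sec:main}

We consider the following selection.
\begin{itemize}
\item Tagging jets: any cuts on the two Born jets, for example the VLHC cuts of
Ref.~\cite{OZ},
\bq
p_{Tj}>30~{\rm GeV},\quad |\eta_j|<6,\quad |\eta_{j_1}-\eta_{j_2}|>5,\quad
\eta_{j_1}\eta_{j_2}<0,\quad m_{jj}>3~{\rm TeV}.
\label{eq:cuts}
\eq
\item Veto: no emission with $k_T>Q_0$ in the strip $\eta_-<\eta<\eta_+$. The
edges lie a distance $R$ inside the tagging jets, so that the gap width is
\bq
Y=\eta_+-\eta_-=|\eta_{j_1}-\eta_{j_2}|-2R .
\eq
\end{itemize}
The amount of soft evolution is measured by
\bq
\tau=\frac2\pi\int_{Q_0}^{Q}\frac{dk_T}{k_T}\,\alpha_s(k_T).
\eq
For fixed $\alpha_s=0.12$, $\tau=0.1$ corresponds to $Q/Q_0=3.7$.

At leading-logarithmic accuracy, the color density matrix of the Born partons and
of the gluons emitted outside the gap obeys~\cite{FKS,ADFPS}
\bq
\frac{d\rho}{d\tau}=-i[G,\rho]-\frac12\{K,\rho\}
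+\int_{\rm out}\! dk\left(D\rho D^\dagger-\frac12\{D^\dagger D,\rho\}\right),
\qquad
G=\pi\,\T_1\!\cdot\!\T_2,\quad K=\int_{\rm gap}\! dk\,D^\dagger D .
\label{eq:evol}
\eq
Here $1,2$ are the incoming partons, and the eikonal current $D(k)$ adds a gluon
in the direction $k$. It is given explicitly in Appendix~\ref{app:gap}, with a
collinear regulator and an arbitrary kinematic limit on emission outside the gap.
This limit supplies the extra logarithms of the super-leading series. The bounds
below depend on neither. The Lindblad form of soft evolution has been noted
before~\cite{Neill}. The veto survival probability is $P={\rm Tr}\,\rho$, with
$P(0)=1$.

Three numbers control the solution,
\bq
\gamma=\frac{3Y}{2},\qquad g=\pi\sqrt{\frac{C_1C_2}{8}},\qquad
\eps=\frac1{e^{2Y}-1},
\label{eq:par}
\eq
where $C_{1,2}$ are the Casimirs of the incoming partons. The amplitude for
non-singlet exchange across the gap decays at least at the rate $\gamma$.
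Glauber exchange connects it to singlet exchange with strength $g$, which is
$1.481$, $2.221$ and $3.332$ for $qq$, $qg$ and $gg$ scattering. Real emission
can change the color exchanged across the gap only with probability of order
$\eps$. All three statements hold for any number of gluons, and this is the
reason why bounds are possible.

For gluon fusion, take any Born state whose $t$-channel color has zero triality,
and let $p_0$ be its singlet fraction. Gluon exchange has $p_0=0$. Define $A$
and $B$ by
\bq
A'=gB,\qquad B'=-\gamma B-gA,\qquad A(0)=\sqrt{p_0+\eps},\quad B(0)=\sqrt{1-p_0},
\label{eq:AB}
\eq
and let $\tau_*\le\infty$ be the first zero of $B$. Then
(Appendix~\ref{app:GF})
\bq
P_{\rm GF}(\tau)\;\le\;\left(A^2+B^2\right)_{\min(\tau,\tau_*)}
\;\le\; e^{-3Y\tau}+\left(\sqrt{p_0+\eps}+\frac{2g}{3Y}\right)^2 .
\label{eq:GF}
\eq
Apart from $\eps$, Eq.~(\ref{eq:AB}) is the $2\times2$ evolution of
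Ref.~\cite{FS} with its edge terms and diagonal phase removed. Non-global and
super-leading logarithms therefore cannot lift the background above this
elementary result. The bound also holds for any veto region which contains the
strip. For triplet exchange across the gap one has simply $P\le e^{-C_FY\tau}$.

For WBF the Born state is a $t$-channel singlet. Let $S_\pm$ be the survival
probability of the quark line on the side $\pm$ of the gap, evolved in isolation
at $N_c=3$ with its own non-global logarithms. Up to exponentially small terms
$S_\pm$ does not depend on $Y$. We find (Appendix~\ref{app:WBF})
\bq
\sqrt{S_+S_-}-\Delta\;\le\;\sqrt{P_{\rm WBF}}\;\le\;
\left[\left(\sqrt{S_+S_-}+\Delta\right)^2+
\left(\sqrt\eps+\frac g\gamma\right)^2\right]^{1/2},
\label{eq:WBF}
\eq
where
\bq
\Delta=\frac{g^2}{\gamma^2}\left(\gamma\tau-1+e^{-\gamma\tau}\right)
+\sqrt\eps\,(1+g\tau).
\label{eq:Delta}
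\eq
The two quark lines thus factorize up to corrections of order $1/Y$, although the
super-leading terms grow with $Y$ at each fixed order. The mechanism is that of
the quantum Zeno effect~\cite{Zeno}: the veto removes the octet component so
quickly that the transition into it is inhibited. The remaining factors obey
(Appendix~\ref{app:dipole})
\bq
S_\pm\ge1-C_F\left[\tau\ln\cosh r+r\,
\frac{e^{\lambda\tau}-1-\lambda\tau}{\lambda}\right],\qquad
\tanh r=e^{-R},\quad \lambda=6\ln2 .
\label{eq:S}
\eq

The power of $Y$ in Eq.~(\ref{eq:GF}) cannot be improved. For $Y\to\infty$ at
fixed $\tau>0$, $R$ and regulator, gluon exchange gives
(Appendix~\ref{app:limit})
\bq
P_{\rm GF}=\left(\frac{2g}{3Y}\right)^2S_+S_-\,[1+o(1)],\qquad
\left.\frac{P_{\rm GF}}{P_{\rm WBF}}\right|_{qq}=\frac{8\pi^2}{81\,Y^2}\,[1+o(1)],
\label{eq:limit}
\eq
where $S_\pm$ refers to a gluon line if the corresponding parton is a gluon.
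Singlet dominance at large $Y$ is known in the absence of emission outside the
gap~\cite{OS,FKSHE}. Equation~(\ref{eq:limit}) shows that it survives all such
emission, and that the non-global logarithms cancel in the $qq$ ratio. It also
shows that neither prescription of Ref.~\cite{BHNSSS} extends to very large gaps.
The additive one contains a term linear in $Y$, and the multiplicative one falls
exponentially.

\begin{table}[htb]
\caption{Bounds on the veto survival probabilities for $R=0.6$ and $p_0=0$,
from Eqs.~(\ref{eq:AB})--(\ref{eq:S}), rounded in the safe direction. The column
``all'' uses the $gg$ value of $g$ and covers every gluon-exchange channel. The
gain is the resulting lower bound on $P_{\rm WBF}/P_{\rm GF}$. Each row also
holds for all larger $Y$.}
\label{tab:P}
\begin{tabular}{c||c|c|c|c||c|c|c|c||}
 & \multicolumn{4}{c||}{$\tau=0.1$} & \multicolumn{4}{c||}{$\tau=0.2$}\\
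\cline{2-9}
$Y$ & WBF $\ge$ & GF, $qq$ $\le$ & GF, all $\le$ & gain $\ge$
    & WBF $\ge$ & GF, $qq$ $\le$ & GF, all $\le$ & gain $\ge$\\ \hline
3.8 & 0.849 & 0.327 & 0.346 & 2.4  & 0.640 & 0.126 & 0.195 & 3.2\\ \hline
6   & 0.893 & 0.171 & 0.189 & 4.7  & 0.690 & 0.042 & 0.093 & 7.4\\ \hline
9   & 0.900 & 0.072 & 0.088 & 10.2 & 0.703 & 0.014 & 0.047 & 14.9\\ \hline
\end{tabular}
\end{table}

The size of the bounds is shown in Table~\ref{tab:P}. The entries are direct
evaluations of the formulas above. With $\omega^2=\gamma^2/4-g^2$,
$c=\cosh\omega\tau$ and $s=\sinh(\omega\tau)/\omega$, the solution of
Eq.~(\ref{eq:AB}) for $p_0=0$ is
\bq
A=e^{-\gamma\tau/2}\left[gs+\sqrt\eps\left(c+\frac{\gamma s}2\right)\right],
\qquad
B=e^{-\gamma\tau/2}\left[c-\frac{\gamma s}2-\sqrt\eps\,gs\right],
\eq
and $\tau<\tau_*$ for every entry.

Every event which passes the cuts of Eq.~(\ref{eq:cuts}) has $Y>3.8$ for $R=0.6$.
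The first row of Table~\ref{tab:P} can therefore be applied to the integrated
cross sections of Ref.~\cite{OZ}, with no knowledge of their flavor composition
or kinematic distributions. We make two approximations in this step. We keep only
the color structures which dominate at large rapidity separation, namely
$t$-channel gluon exchange for GF~\cite{DKOSZ} and singlet exchange for WBF. We
also use a common $\tau$, that is, a veto at a fixed fraction of the hard scale.
The outcome is given in Table~\ref{tab:sigma}. At 200~TeV the vetoed sample is
purer than the unvetoed LHC sample of Ref.~\cite{OZ}, for which WBF/GF is
$1.4/0.57\approx2.5$. No tighter cut on $m_{jj}$ and no extra rapidity coverage
is needed.

\begin{table}[htb]
\caption{$H+2$~jet cross sections, in pb, for $m_H=115$~GeV (the tabulated mass
closest to the measured one) within the cuts of Eq.~(\ref{eq:cuts}). The
leading-order values without veto are those of Ref.~\cite{OZ}. The vetoed values
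are for $\tau=0.1$.}
\label{tab:sigma}
\begin{tabular}{c||c|c|c||c|c|c||}
 & \multicolumn{3}{c||}{NO VETO} & \multicolumn{3}{c||}{VETO}\\ \cline{2-7}
$\sqrt s$ & GF & WBF & WBF/GF & GF $\le$ & WBF $\ge$ & WBF/GF $\ge$\\ \hline
50 TeV  & 0.71 & 2.5  & 3.5 & 0.25 & 2.1  & 8.6\\ \hline
100 TeV & 3.7  & 7.3  & 2.0 & 1.3  & 6.1  & 4.8\\ \hline
200 TeV & 15.1 & 16.6 & 1.1 & 5.3  & 14.0 & 2.6\\ \hline
\end{tabular}
\end{table}

\section{Conclusions}

The loss of WBF purity at very high energy can be recovered with a central jet
veto, and no combination of non-global logarithms, super-leading logarithms and
Glauber phases can undo the gain. The background survives with a probability
bounded by Eq.~(\ref{eq:GF}), while the signal probability approaches a product
of two single-line factors. For large gaps the rejection grows as $Y^2$ and no
faster.

These are statements about Eq.~(\ref{eq:evol}), and they are bounds rather than
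central predictions. The equation omits subleading logarithms, jet clustering,
hard-collinear evolution and the underlying event, and it does not fix the choice
of $Q$. It also omits powers of $\alpha_sY$ which come without a veto
logarithm~\cite{FKSHE,HEJ}. These will modify Eq.~(\ref{eq:limit}) for very large
gaps, and including them is the natural next step.

\appendix

\section{Color structure of the gap}
\label{app:gap}

Label directions by $z=e^{\eta+i\phi}$, with measure $dk=d^2k/2\pi$. The eikonal
current is the two-dimensional vector $D=\sum_i\T_i\nabla\ln|k-z_i|$, whose
components are the two polarizations. Since $\sum_i\T_i=0$, one has
$D^\dagger D=-\sum_{i<j}\T_i\cdot\T_j\,W_{ij}$ with
\bq
W_{ij}=\frac{|z_i-z_j|^2}{|z_i-k|^2\,|k-z_j|^2},
\eq
which is the usual antenna pattern in stereographic coordinates. Color
conservation also makes $D$ covariant under M\"obius maps.

Use the coordinate $x=ze^{-\eta_-}$ on the side $-$ and $x=e^{\eta_+}/z$ on the
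side $+$. Each side is then a unit disc with the incoming parton at its center.
In the coordinate of either side,
\bq
D=D_0+\delta,\qquad
D_0=\sum_{i\,\in\,{\rm this\ side}}\T_i\,\nabla\ln|k-x_i|,\qquad
\delta=\sum_{i\,\in\,{\rm other\ side}}\T_i\,\nabla\ln|1-e^{-Y}kx_i| .
\label{eq:split}
\eq
Outside the gap, $|k|<1$, we regulate $D_0$ by
$\nabla\ln|k-x|\to(k-x)/(|k-x|^2+\ell^2)$, with any $\ell>0$. There we also
multiply $D$ by any function $0\le\theta(k,\tau)\le1$, which implements the
kinematic limit.

The gap is the annulus $1<|k|<e^Y$. In it we can expand
\bq
\ln|k-x|=\ln|k|-{\rm Re}\sum_{n\ge1}\frac{x^n}{nk^n},\qquad
\ln|1-e^{-Y}kx|=-{\rm Re}\sum_{n\ge1}\frac{(e^{-Y}kx)^n}{n}.
\eq
For analytic $f$ and $h$ one has
$\nabla{\rm Re}f\cdot\nabla{\rm Re}\,h={\rm Re}(f'\bar h')$. Different powers of
$k$ are therefore orthogonal after the azimuthal integration. The radial
integrals give
\bq
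K=Y\,\T_t^2+E,\qquad E=E_++E_-,\qquad
E_\pm=\sum_{n\ge1}\frac{1-e^{-2nY}}{2n}\,M_n^\pm ,
\label{eq:K}
\eq
where $\T_t$ is the total charge of one side and
\bq
M_n^\pm=\Big(\sum_{i\in\pm}\T_i\,{\rm Re}\,x_i^n\Big)^2
+\Big(\sum_{i\in\pm}\T_i\,{\rm Im}\,x_i^n\Big)^2\ \ge0 .
\eq
Equation~(\ref{eq:K}) is a manifestly positive form of the gap anomalous
dimension of Ref.~\cite{FKS}. For four partons it reproduces the real part of the
matrices in Ref.~\cite{FS}. The same expansion on the unit discs, together with
$\theta\le1$, gives
\bq
X\equiv\int_{\rm out}dk\,\delta^\dagger\delta=X_++X_-,\qquad
0\le X_\pm\le\sum_{n\ge1}\frac{e^{-2nY}}{2n}M_n^\pm\le\eps\,E_\pm ,
\label{eq:X}
\eq
where $X_\pm$ contains only the charges of side $\pm$.

Let $\Pi$ be the projector on $\T_t^2=0$. We need four properties.
\begin{enumerate}
\item[(i)] $E$ and $X$ commute with $\Pi$, because they are built from products
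$\T_i\cdot\T_j$ within one side. Also $\Pi D_0=D_0\Pi$, because a gluon emitted
by $D_0$ joins the side which emitted it.
\item[(ii)] $D_0^\dagger\delta$ is Hermitian, being a real combination of
products $\T_i\cdot\T_j$.
\item[(iii)] Gluon emission preserves the triality of each side. At zero
triality $\T_t^2\ge3(1-\Pi)$. Otherwise $\T_t^2\ge C_F$, which gives the bound
quoted for triplet exchange.
\item[(iv)] $\Pi G\Pi=0$ and $\Pi G^2\Pi=g^2\Pi$, so that $\|(1-\Pi)G\Pi\|=g$.
Indeed, between states which are singlets on each side, $T_1^a$ has vanishing
matrix elements and $T_1^aT_1^b$ acts as $\delta^{ab}C_1/8$. The same is true for
parton 2.
\end{enumerate}

\section{Upper bound for gluon fusion}
\label{app:GF}

Write $\la O\ra={\rm Tr}\,O\rho$, $p=\la\Pi\ra$ and $q=P-p$. From
Eqs.~(\ref{eq:evol}), (\ref{eq:K}) and (iii),
\bq
P'=-\la K\ra\le-2\gamma q-\la E\ra .
\label{eq:P}
\eq
In the equation for $p$, emission outside the gap enters through
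\bq
D^\dagger\Pi D-\tfrac12\{D^\dagger D,\Pi\}
=\tfrac12D^\dagger[\Pi,\delta]+{\rm h.c.}
=\tfrac12\left([\Pi,D_0^\dagger\delta]+{\rm h.c.}\right)
+\delta^\dagger\Pi\delta-\tfrac12\{\delta^\dagger\delta,\Pi\},
\eq
where (i) was used. The term in parentheses vanishes by (ii). All collinear
singularities, and with them all dependence on $\ell$, have dropped out. Hence
\bq
p'=J-\la\Pi E\ra+a-b,\qquad J=\la i[G,\Pi]\ra,\quad
a=\int_{\rm out}\!dk\,\la\delta^\dagger\Pi\delta\ra,\quad b=\la\Pi X\ra .
\label{eq:p}
\eq
Property (iv) with the Cauchy--Schwarz inequality, and Eq.~(\ref{eq:X}), give
\bq
|J|\le2g\sqrt{pq},\qquad 0\le a,\,b\le\eps\la E\ra .
\label{eq:est}
\eq

Set $\xi=\sqrt{p+\eps P}$ and $\zeta=\sqrt q$, so that
$\xi^2+\zeta^2=(1+\eps)P$. By Eq.~(\ref{eq:P}), $a+\eps P'\le0$. We thus obtain
the closed pair of inequalities
\bq
\xi'\le g\,\zeta,\qquad (\xi^2+\zeta^2)'\le-2\gamma\,\zeta^2 .
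\label{eq:pair}
\eq
They remain true if $Y$ is replaced by a smaller value in $\gamma$ and $\eps$, or
$g$ by a larger one. They also remain true if the veto region is enlarged, since
this only removes positive terms $D\rho D^\dagger$ from Eq.~(\ref{eq:evol}).

The functions $A$ and $B$ satisfy Eq.~(\ref{eq:pair}) with equality. To compare,
define them with a slightly larger $g$, a slightly smaller $\gamma$ and slightly
larger initial values. We claim that $\xi<A$ and $\xi^2+\zeta^2<A^2+B^2$ as long
as $B>0$. Consider the first time at which either inequality fails.
\begin{itemize}
\item If $\xi=A$, the second inequality gives $\zeta\le B$. Then $\xi'<A'$, so
$\xi$ cannot have reached $A$ from below.
\item If $\xi^2+\zeta^2=A^2+B^2$, the first inequality gives $\zeta\ge B$. Then
$(\xi^2+\zeta^2)'<(A^2+B^2)'$, which is again a contradiction.
\end{itemize}
Removing the perturbation proves $P\le A^2+B^2$ up to $\tau_*$. Beyond $\tau_*$
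we use that $P$ does not increase. For $\tau\le\tau_*$ both $A$ and $B$ are
non-negative, so $B\le e^{-\gamma\tau}$ and $A\le A(0)+g/\gamma$. Together with
$B(\tau_*)=0$, this completes the proof of Eq.~(\ref{eq:GF}).

\section{Factorization of weak-boson fusion}
\label{app:WBF}

Equation~(\ref{eq:evol}) is solved by summing $|\Psi\ra\la\Psi|$ over emission
histories, with
\bq
|\Psi\ra=V(\tau,\tau_n)D(k_n)\cdots D(k_1)V(\tau_1,0)|{\cal M}\ra .
\eq
Here $V$ is the ordered exponential of
$-iG-\frac12K-\frac12\int_{\rm out}D^\dagger D$ and $|{\cal M}\ra$ is the Born
state. We regard the collection of these amplitudes as one vector. Its scalar
product sums over $n$, colors and polarizations, and integrates over directions
and ordered times. Then $P=\|\Psi\|^2$.

Let $|{\cal M}\ra$ be a $t$-channel singlet. Define a reference vector $\Psi_0$
by the same formula, with
\bq
G\to0,\qquad D\to D_0,\qquad K\to K_0=E+X .
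\eq
By (i), $\Pi\Psi_0=\Psi_0$. The two sides now evolve independently, with loss
operators $E_\pm+X_\pm$. Their survival probabilities define $S_\pm$, so
\bq
\|\Psi_0\|^2=S_+S_-,\qquad (\|\Psi_0\|^2)'=-\la\Psi_0|K_0|\Psi_0\ra .
\label{eq:ref}
\eq
In the derivative of the overlap $\la\Psi_0|\Psi\ra$, emission contributes
$D_0^\dagger D-\frac12D_0^\dagger D_0-\frac12D^\dagger D$. By (ii) this equals
$-\frac12\delta^\dagger\delta$. With $\psi=\Pi\Psi$ and $\chi=(1-\Pi)\Psi$ we
find
\bq
\la\Psi_0|\Psi\ra'=\la\Psi_0|-iG-\tfrac12(K_0+K+X)|\Psi\ra
=-i\la\Psi_0|G|\chi\ra-\la\Psi_0|K_0|\psi\ra .
\label{eq:overlap}
\eq
In this notation Eq.~(\ref{eq:p}) reads
$p'=2\,{\rm Im}\la\psi|G|\chi\ra-\la\psi|K_0|\psi\ra+a$. Combining it with
Eqs.~(\ref{eq:ref}) and (\ref{eq:overlap}), the difference $\varphi=\psi-\Psi_0$
obeys
\bq
(\|\varphi\|^2)'=2\,{\rm Im}\la\varphi|G|\chi\ra-\la\varphi|K_0|\varphi\ra+a
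\le2g\zeta\|\varphi\|+a .
\label{eq:phi}
\eq
Subtracting Eq.~(\ref{eq:p}) from Eq.~(\ref{eq:P}) and using $p\le1$ gives
\bq
(\zeta^2)'\le2g\zeta-2\gamma\zeta^2+b .
\label{eq:zeta}
\eq
Equation~(\ref{eq:P}) implies $\int\la E\ra\,d\tau\le1$. By Eq.~(\ref{eq:est}),
the integrals of $a$ and $b$ are then at most $\eps$.

Both inequalities have the form $(F^2)'\le2hF-2\mu F^2+\sigma$, with $F(0)=0$,
$h,\mu,\sigma\ge0$ and $\int\sigma\le\eps$. Fix $\tau$. For $\tau'\le\tau$ we have
\bq
e^{2\mu\tau'}F^2(\tau')\le H(\tau')\equiv\eps\,e^{2\mu\tau}
+2\int_0^{\tau'}d\tau''\,e^{2\mu\tau''}hF ,
\eq
and so $(\sqrt H)'\le he^{\mu\tau'}$. It follows that
$F(\tau)\le\sqrt\eps+\int_0^\tau d\tau'e^{-\mu(\tau-\tau')}h(\tau')$. We apply this
first to Eq.~(\ref{eq:zeta}) and then to Eq.~(\ref{eq:phi}):
\bq
\zeta\le\sqrt\eps+\frac g\gamma\left(1-e^{-\gamma\tau}\right),\qquad
\|\varphi\|\le\sqrt\eps+g\int_0^\tau\zeta\,d\tau'\le\Delta .
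\eq
Since $P=\|\Psi_0+\varphi\|^2+\zeta^2$, Eq.~(\ref{eq:WBF}) follows from the
triangle inequality. The argument applies equally to a singlet Born state with
gluon lines.

\section{Lower bound for a single quark line}
\label{app:dipole}

Consider a singlet quark dipole at the points $x,y$ of the unit disc. Define
\bq
u=\sinh^2r=\frac{|x-y|^2}{(1-|x|^2)(1-|y|^2)},\qquad
\kappa=\sum_{n\ge1}\frac{|x^n-y^n|^2}{2n}=\tfrac12\ln(1+u)=\ln\cosh r .
\eq
The quantity $2r$ is the Poincar\'e distance, so $r$ obeys the triangle
inequality. The relevance of this geometry to non-global evolution is known from
Ref.~\cite{HU09}. The Born dipole has $y=0$ and $|x|=e^{-R}$, hence
$\tanh r=e^{-R}$.

By Eqs.~(\ref{eq:K}) and (\ref{eq:X}), the loss rate of the dipole is
$C_F\hat\kappa$ with $0\le\hat\kappa\le\kappa$. Its regulated emission kernel is
$\hat W=|j_x-j_y|^2$, where $j_x=\theta\,(k-x)/(|k-x|^2+\ell^2)$. This kernel is
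bounded. It also satisfies $\hat W\le W$, because the Jacobian of the map
$j\mapsto j/(1+\ell^2|j|^2)$ is symmetric with eigenvalues of modulus at most one.

We use the Wilson-line representation of Weigert and of Hatta and
Ueda~\cite{Weigert,HU}. Without Glauber phases, the survival probability of the
dipole is the average $\la s_{xy}\ra$ of
$s_{xy}=\frac13{\rm tr}\,U_xU_y^\dagger$ over a random field of SU(3) matrices.
The field starts from $U=1$, and
\bq
\partial_\tau\la s_{xy}\ra=-C_F\hat\kappa\,\la s_{xy}\ra
+\frac32\int_{|k|<1}\!dk\,\hat W\,\la s_{xk}s_{ky}-s_{xy}\ra .
\label{eq:hier}
\eq
The representation holds for any real current $j_x$. In a step $d\tau$, multiply
$U_x$ on the left by $\exp(i\sqrt{d\tau}\,t^a\!\int j_x\cdot w^a)$ and on the
right by $\exp(-i\sqrt{d\tau}\,t^b\!\int j_x\cdot w^a\,\tilde U^{ab}_k)$. Here $w$
is white noise and $\tilde U$ is the adjoint matrix. To order $d\tau$, the average
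of a tensor product of $U$'s then changes by the adjoint of the emission term in
Eq.~(\ref{eq:evol}). Two further independent noises, one on each side of $U_x$,
produce the loss term. If $\theta$ depends on time, it is traversed in reverse
order, which affects none of the estimates below.

The nonlinear part of Eq.~(\ref{eq:hier}) has a definite sign for SU(3). If
$U\in{\rm SU}(3)$ has eigenvalues $e^{i\alpha}$, $e^{i\beta}$ and
$e^{-i(\alpha+\beta)}$, then
\bq
3+2\,{\rm Re}\,{\rm tr}\,U=|1+e^{i\alpha}+e^{-i\beta}|^2\ge0 .
\eq
The same holds for $e^{\pm2\pi i/3}U$. Hence $s$ lies in the triangle spanned by
the cube roots of unity, and $\nu=1-s$ has $|\arg\nu|\le\pi/6$. This gives
${\rm Re}(\nu_{xk}\nu_{ky})\ge0$. Now
$s_{xy}-s_{xk}s_{ky}=\nu_{xk}+\nu_{ky}-\nu_{xy}-\nu_{xk}\nu_{ky}$. The bounded,
non-negative function $n=1-{\rm Re}\la s\ra$ therefore obeys the closed linear
inequality
\bq
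\partial_\tau n\le C_F\kappa+{\cal B}n,\qquad
({\cal B}f)_{xy}=\frac32\int_{|k|<1}\!dk\,\hat W\,(f_{xk}+f_{ky}-f_{xy}).
\label{eq:lin}
\eq
The operator ${\cal B}$ is a BFKL kernel restricted to the disc, as is familiar
in jet evolution~\cite{MM}.

We next bound ${\cal B}r$ and ${\cal B}\kappa$. The function
$m(r)=r-\ln\cosh r$ is increasing and concave, with $m(0)=0$. It follows that
$m_{xk}+m_{ky}\ge m_{xy}$, and so
$\kappa_{xk}+\kappa_{ky}-\kappa_{xy}\le r_{xk}+r_{ky}-r_{xy}$. The right-hand side
is non-negative, which allows us to use $\hat W\le W$:
\bq
{\cal B}\kappa\le{\cal B}r\le\frac32\,I(r),\qquad
I(r)=\int_{|k|<1}\!dk\,W\,(r_{xk}+r_{ky}-r_{xy}).
\label{eq:BI}
\eq

Two elementary integrals determine $I$. For the first, move $x$ to the origin by
a M\"obius map of the disc and average over the azimuth of $k$. For the second,
subtract the contribution $\kappa$ of the region $|k|>1$ from the integral over
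the whole plane. The results are
\bq
\int_{|k|<1}\!dk\,Wf(u_{xk})=\frac12\int_0^\infty\frac{du'\,u\,f(u')}{u'|u-u'|},
\qquad
\int_{|k|<1}\!dk\,W\,\Theta(u_{xk}-v)\,\Theta(u_{ky}-v)=\ln\frac uv-\kappa+o(1),
\eq
where $v\to0$. Choose $f(u')=r(u')-r\,\Theta(u'-v)$, which vanishes at $u'=0$ and
at $u'=u$. For small $v$,
\bq
r_{xk}+r_{ky}-r=f(u_{xk})+f(u_{ky})+r\,\Theta(u_{xk}-v)\,\Theta(u_{ky}-v).
\eq
After an integration by parts the terms in $\ln(u/v)$ cancel, leaving
\bq
I(r)=\int_0^\infty dr'\,{\rm sgn}(r-r')\,
\ln\frac{\sinh|r-r'|\,\sinh(r+r')}{\sinh^2r'}\;-\;r\ln\cosh r .
\eq
Let $\Lambda(r)=-\int_0^rdr'\ln(1-e^{-2r'})$. The region $r'<r$ contributes
$r^2+2\Lambda(r)-\Lambda(2r)$, and the region $r'>r$ contributes
$2\Lambda(r)-\Lambda(2r)$. Since
$2\Lambda(r)-\Lambda(2r)=2\int_0^rdr'\,[\ln2-m(r')]$,
\bq
I(r)=4r\ln2+r\,m(r)-4\int_0^rdr'\,m(r')\;\le\;4r\ln2 .
\eq
The last step uses concavity, $\int_0^rm\ge r\,m(r)/2$. Thus
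${\cal B}\kappa\le{\cal B}r\le\lambda r$.

Finally, set $\bar n=C_F[\kappa\tau+r\,c(\tau)]$ with
$c(\tau)=(e^{\lambda\tau}-1-\lambda\tau)/\lambda$. Because $c'=\lambda(\tau+c)$,
we have $\partial_\tau\bar n\ge C_F\kappa+{\cal B}\bar n$. The difference
$d=n-\bar n$ is bounded above, vanishes at $\tau=0$, and obeys
$\partial_\tau d\le{\cal B}d$. Since $\hat W$ is non-negative and bounded,
$d_+=\sup_{x,y}\max(d,0)$ satisfies
$d_+(\tau)\le{\rm const}\times\int_0^\tau d_+$. Gronwall's lemma gives $d_+=0$.
Hence $n\le\bar n$, which is Eq.~(\ref{eq:S}).

\section{The limit of large gaps}
\label{app:limit}

Let $|1\ra$ be the normalized singlet Born state. Up to a phase, gluon exchange
is the octet state $|{\cal M}\ra=G|1\ra/g$, and $\Pi G|{\cal M}\ra=g|1\ra$. We
hold $R$, $\ell$ and $\theta$ fixed in the disc coordinates and split the
evolution at $\tau_1=Y^{-1/2}$.

First consider the amplitude with no emission up to a time $\sigma\le\tau_1$, and
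call its singlet and non-singlet parts $\psi$ and $\chi$. It evolves with
$-\frac12Y\T_t^2$ plus an operator which is bounded uniformly in $Y$. The part of
this operator which mixes $\psi$ and $\chi$ is $-iG+{\cal O}(e^{-Y})$. Integrating
the equation for $\chi$ gives
$\|\chi\|\le e^{-\gamma\sigma}+{\cal O}(Y^{-1})$, and then the equation for $\psi$
gives $\|\psi\|={\cal O}(Y^{-1})$. Inserting these estimates once more,
\bq
\chi(\sigma)=e^{-\gamma\sigma}|{\cal M}\ra
+{\cal O}(\sigma e^{-\gamma\sigma}+Y^{-2}),\qquad
\psi(\tau_1)=-\frac{ig}{\gamma}\,|1\ra+{\cal O}(\tau_1/Y).
\label{eq:early}
\eq

Next consider a first emission at $\sigma<\tau_1$. Its rate is
${\cal O}(e^{-2\gamma\sigma}+Y^{-2})$. The singlet part of this rate is
${\cal O}(Y^{-2})$, because $D_0$ commutes with $\Pi$ and
$\delta={\cal O}(e^{-Y})$. The proof of Eq.~(\ref{eq:GF}) holds for any initial
multiplicity. By that bound, the weight which survives until $\tau_1$ is
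${\cal O}(e^{-2\gamma\tau_1}+Y^{-2})={\cal O}(Y^{-2})$ per unit $\sigma$. All such
histories together contribute ${\cal O}(\tau_1/Y^2)$ to $P$.

At $\tau_1$ the state is therefore $-i(g/\gamma)|1\ra$, up to a remainder of norm
$o(1/Y)$ which later evolution cannot increase. By Eq.~(\ref{eq:WBF}), the state
$|1\ra$ then survives with probability $S_+S_-+{\cal O}(Y^{-1}+\tau_1)$. The
$\tau_1$ term accounts for the shifted starting time. The product $S_+S_-$ is
bounded away from zero, uniformly in $Y$, by its no-emission term. This proves the
first relation in Eq.~(\ref{eq:limit}). For $qq$ scattering the same $S_\pm$
appear in $P_{\rm WBF}$, and $g^2=2\pi^2/9$, which gives the second.

\end{document}
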